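\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand\qed{{\hspace*{\fill}Q.E.D.\vskip12pt plus 1pt}}
\newcommand\proof{{\noindent\bf Proof.\ }}
\newcommand\sE{{\mathcal E}}
\newcommand\sG{{\mathcal G}}
\newcommand\sK{{\mathcal K}}
\newcommand\sM{{\mathcal M}}
\newcommand\sO{{\mathcal O}}
\newcommand\sT{{\mathcal T}}
\newcommand\sU{{\mathcal U}}
\newcommand\bC{{\mathbb C}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\fg{{\mathfrak g}}
\newcommand\tX{{\widetilde X}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{re}[theorem]{Remark}
\newenvironment{remark}{\begin{re}\em}{\end{re}}

\begin{document}
\title{Branched Coverings of Fano Complete Intersections}
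\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

A covering $f:X\to Y$ of degree $d\ge 2$ between connected projective manifolds of dimension $n$ determines the vector bundle $\sE=[(f_*\sO_X)/\sO_Y]^*$ on $Y$. For $Y=\bP^n$ this bundle is ample \cite{La80}, and the covering obeys four classical theorems. Inverse images of irreducible curves are connected \cite{FH79}. At some point at least $\min(d,n+1)$ sheets come together \cite{GL80}. The cohomology of $X$ agrees with that of $Y$ in degrees $\le n+1-d$ \cite{La80}. The ramification divisor is ample \cite{Ei82}.

Peternell and Sommese \cite{PS00} began the study of $\sE$ over bases that are not homogeneous, and conjectured that it is ample whenever $Y$ is Fano with $b_2=1$. In \cite{PS04} they found a counterexample of index two. There they also asked how far Lazarsfeld's theorem on cohomology extends to Fano manifolds, and studied the ampleness of the ramification divisor. We prove that all four theorems hold, with the same numerical bounds as for $\bP^n$, over every smooth Fano complete intersection of index at least three.

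\medskip
\noindent{\bf Theorem.} {\em Let $Y$ be a Fano manifold of dimension $n$ and index at least $3$ which is a complete intersection in a weighted projective space or in a rational homogeneous space with $b_2=1$ (see Setup (\ref{setup})). Let $f:X\to Y$ be a finite surjective morphism of degree $d\ge2$, with $X$ normal and irreducible. Then:
\begin{enumerate}
\item the open subset of $X$ on which $f$ is \'etale is affine;
\item $f^{-1}(Z)$ is connected for every irreducible closed $Z\subset Y$ of positive dimension;
\item $f$ has a point of local degree at least $\min(d,n+1)$, and $X$ is algebraically simply connected if $d\le n$;
\item if $X$ is a local complete intersection, then $H^j(Y,\bZ)\cong H^j(X,\bZ)$ for $j\le n+1-d$;
\item if $X$ is smooth, then the ramification divisor is ample; and
\item if $X$ is Cohen-Macaulay, then $\sE$ is ample modulo the branch locus.
\end{enumerate}}
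\medskip

No generality is required of $Y$, and its degrees and codimension are restricted only by the index. The theorem covers all smooth hypersurfaces of degree $\le n-1$ in $\bP^{n+1}$, and all Del Pezzo manifolds with $b_2=1$ and $n\ge4$. The bound on the index is optimal: for $n\ge 3$, statements (1) and (2) fail over every smooth hypersurface of degree $n$ or $n+1$.

The central statement is (1). We prove it in \S\ref{etaleSection} in the following form, Theorem (\ref{levi}): an irreducible variety with an affine \'etale morphism to $Y$ is either affine or equal to $Y$. This is an algebraic version of the Levi problem for Riemann domains. The analytic problem was solved over $\bP^n$ by R.~Fujita and Takeuchi \cite{Fj63,Ta64}, and studied over homogeneous spaces by Hirschowitz \cite{Hi75}. Our $Y$ will usually have no vector fields, and its tangent bundle will not be nef. We use the minimal model program instead, which reduces the question to a Hartogs theorem for \'etale maps into $Y$, Proposition (\ref{hartogs}).

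In \S\ref{topologySection} we apply (1) to the quotients of the Galois closure of $f$. This shows that all ramification strata, except the locus of total ramification, are affine. Statements (2), (3) and (4) follow; see Theorems (\ref{connected}), (\ref{GL}) and (\ref{barth}). In \S\ref{positivitySection} we prove (6) and (5) as Theorems (\ref{ampleModB}) and (\ref{ein}).

We do not prove that $\sE$ is ample on curves inside the branch locus, so the original conjecture remains open for these $Y$. Such curves can behave badly on other Fano manifolds. In \S\ref{smallIndexSection} we show that the Mukai-Umemura threefold has a smooth covering whose bundle is not nef, Theorem (\ref{notNef}). Thus even the nefness implied by the conjecture fails in general.

\tableofcontents

\section{General results on complete intersections}

The ground field is $\bC$, and varieties are reduced and separated. A {\em covering} of a projective manifold $Y$ is a finite surjective morphism $f:X\to Y$ with $X$ normal and irreducible. Its {\em \'etale locus} is the largest open set $U\subset X$ on which $f$ is \'etale, and its {\em branch locus} is $B=f(X\setminus U)$. The sheaf $\sE$ is locally free when $X$ is Cohen-Macaulay. For smooth $X$, the earlier results closest to ours are these.
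\begin{enumerate}
\item $\sE$ is nef on every curve not contained in $B$, by Lazarsfeld's appendix to \cite{PS00}.
\item Ampleness of $\sE$ was proved for several rational homogeneous spaces with $b_2=1$ by Kim and Manivel \cite{KMa99}, and for all of them in the recent preprint \cite{DA26}.
\item $\sE$ is spanned over Del Pezzo manifolds of degree $\ge5$ \cite{PS00}. Over the Del Pezzo threefold of degree $5$, both $\sE$ and the ramification divisor can fail to be ample \cite{PS04}.
\item Lazarsfeld's theorem on cohomology holds for $f$ if $h^{d-1,d-1}(Y)=1$ and $c_{d-1}(\sE)\ne0$ \cite[3.4]{PS04}.
\item $\sE$ is ample if $f$ is Galois, has no \'etale factor, and all components of its ramification divisor are ample \cite{AKP08}.
\end{enumerate}
The analogous bundle for the Frobenius morphism is studied in \cite{CP21,CO26}.

\begin{setup}\label{setup}
Let $A$ be one of the following:
\begin{enumerate}
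\item[(a)] $A=\bC^r$; or
\item[(b)] $A=\widehat M\times\bC^r$ with $r\ge0$. Here $M=G/P$, with $G$ simple and simply connected and $P$ a maximal parabolic subgroup, and $\widehat M$ is the affine cone over the minimal embedding of $M$, minus the vertex.
\end{enumerate}
Let $\bC^*$ act by scalars on $\widehat M$, and with weights $w_j>0$ on the coordinates $y_j$ of $\bC^r$. Let $\widehat Y\subset A$ be the common zero set of $c\ge 0$ homogeneous functions of degrees $e_k>0$, minus the origin in case (a). We assume that their differentials are independent along $\widehat Y$, that $\bC^*$ acts freely on $\widehat Y$, and that $Y=\widehat Y/\bC^*$ is a connected projective manifold of dimension $n\ge1$.

Let $H$ be the line bundle on $Y$ whose sections are the functions of degree one on $\widehat Y$. It is ample, and
$$-K_Y=iH,\qquad i=i_M+\sum w_j-\sum e_k,$$
where $i_M$ is the index of $M$ in case (b) and $0$ in case (a). We call $i$ the index.
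\end{setup}

Case (a) gives the smooth weighted complete intersections. Case (b) gives the smooth complete intersections in $M$ and, for $r>0$, also their cyclic coverings. By \cite{Fu90,Mu89}, every Fano manifold with $b_2=1$ and index at least $\max(3,n-2)$ occurs.

Let $\sM$ be the quotient of the open part of $A$ on which $\bC^*$ acts freely. Then $Y$ is a submanifold of $\sM$ with conormal bundle $N^*=\bigoplus H^{-e_k}$. In case (b), $\sM$ is the total space of $\bigoplus\sO_M(w_j)$, the projection $\nu:Y\to M$ is finite, and there is an exact sequence
\begin{equation}\label{vertical}
0\to\nu^*\Omega_M\to\Omega_\sM|_Y\to\bigoplus H^{-w_j}\to0.
\end{equation}
We write $\fg$ for the Lie algebra of $G$. The {\em Euler field} is the vector field generating the $\bC^*$-action.

\begin{lemma}\label{cotangent}
The bundle $\Omega_\sM|_Y$ is a subbundle of a direct sum $\bigoplus H^{-m_l}$ with all $m_l\ge0$. In case (a) one can take all $m_l>0$. Consequently $\Omega_Y$ is a subbundle of the vector bundle $Q=(\bigoplus H^{-m_l})/N^*$.
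\end{lemma}

\proof The fields $\partial/\partial y_j$ give a map $\bigoplus H^{w_j}\to T_\sM|_Y$. It is onto in case (a), and becomes onto in case (b) when $\fg\otimes\sO_Y$ is added to the source. Now dualize. \qed

\begin{lemma}\label{orbit}
Let $\Theta\subset T^*\widehat M$ be the set of covectors taking the value $1$ on the Euler field. The projection $\Theta\to M$ factors through an affine variety.
\end{lemma}

\proof Let $v\in\widehat M$ be a highest weight vector, and let $\chi$ be the character by which ${\mathfrak p}={\rm Lie}\,P$ acts on $v$. Then $T_v\widehat M=\fg/\ker\chi$, and the fiber of $\Theta$ over $v$ is $\{\mu\in\fg^*:\mu|_{\mathfrak p}=\chi\}$. The Killing form identifies this set with $h+{\mathfrak n}$. Here $\mathfrak n$ is the nilradical of $\mathfrak p$, and $h$ is a semisimple element whose centralizer is a Levi subgroup $P_0$ of $P$. As ${\rm ad}\,h$ is invertible on $\mathfrak n$, the set $h+\mathfrak n$ is the orbit of $h$ under the unipotent radical of $P$. Hence the moment map $T^*\widehat M\to\fg^*$ sends $\Theta$ to the closed orbit $Gh\cong G/P_0$, and the composite $\Theta\to G/P_0\to G/P$ is the projection. \qed

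We will use the following strong form of purity of the ramification locus.

\begin{theorem}[{\cite[Tag 0ECD]{St}}]\label{purity}
Let $f:X\to Y$ be a morphism of varieties with $X$ normal and $Y$ smooth, and let $U\subset X$ be the largest open set on which $f$ is \'etale. Then the inclusion $U\to X$ is an affine morphism.
\end{theorem}

\section{\'Etale morphisms to complete intersections}\label{etaleSection}

In this section $Y$ is as in (\ref{setup}) with $i\ge2$.

\begin{theorem}\label{levi}
Let $f:U\to Y$ be an affine \'etale morphism from an irreducible variety. Then one of the following holds:
\begin{enumerate}
\item $f$ is an isomorphism;
\item $U$ is affine; or
\item $i=2$, and $U$ has a projective morphism onto an affine variety whose general fiber is a smooth rational curve of $f^*H$-degree one.
\end{enumerate}
\end{theorem}

The proof rests on three propositions. The first is an extension theorem; for $Y=\bP^n$ and smooth $V$, compare \cite{Iv83}.

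\begin{proposition}\label{hartogs}
Let $V$ be a normal irreducible variety with $K_V$ $\bQ$-Cartier, and let $V^\circ\subset V$ be an open set whose complement has codimension at least $2$. Every \'etale morphism $g:V^\circ\to Y$ extends to a morphism $V\to Y$.
\end{proposition}

\proof The question is local on $V$. Since $g^*H^{-i}\cong\omega_{V^\circ}$, we may assume that $V$ is affine and $g^*H$ is torsion. Then $g^*H$ becomes trivial on a connected cyclic \'etale covering of $V^\circ$. If $g$ extends to the normalization of $V$ in this covering, the extension is invariant and descends to $V$. So we may assume that $g^*H$ has a nowhere vanishing section $\sigma$. It determines a lift $\hat g:V^\circ\to\widehat Y$, with
$$g^*u=(u\circ\hat g)\,\sigma^m\qquad\mbox{for }u\in H^0(Y,H^m).$$
The functions $u\circ\hat g$ extend to $V$ by normality. Let $T\subset V\setminus V^\circ$ be their common zero set, for all $m>0$. Both $g$ and $\hat g$ extend to $V\setminus T$, and we must show that $T$ is empty.

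We first show that
\begin{equation}\label{depth}
H^1(V\setminus T,\sO)=0.
\end{equation}
Let $p:\widetilde V\to V$ be any resolution which is an isomorphism over $V^\circ$ and on which $g$ extends to a morphism $\tilde g$. Write $-F$ for the divisor of $\sigma$ as a rational section of $\tilde g^*H$. Since high powers of $H$ are spanned, the displayed formula shows that $F$ is effective with support $p^{-1}(T)$. Now $\sigma^{-i}$ defines a nowhere vanishing $n$-form on $V^\circ$. Thus $K_V\sim0$, and computing the divisor of this form on $\widetilde V$ gives
$$K_{\widetilde V/V}=iF+\widetilde R,$$
where $\widetilde R\ge0$ is the ramification divisor of $\tilde g$. So $V$ has canonical singularities, and is therefore Cohen-Macaulay \cite[5.22, 5.10]{KM98}. Moreover every divisor over $V$ with center in $T$ has discrepancy at least $i\ge2$. But a canonical variety is smooth or Du Val at the generic point of any subvariety of codimension $2$, so that subvariety is the center of a divisor of discrepancy $\le1$. Hence $T$ has codimension at least $3$. The group in (\ref{depth}) equals $H^2_T(V,\sO_V)$, and thus vanishes.

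The map $\bC^*\times V^\circ\to\widehat Y$, $(t,v)\mapsto t\cdot\hat g(v)$, is a base change of $g$, so it is \'etale. The form $dt/t$ therefore defines a section $\theta$ of $\hat g^*\Omega_{\widehat Y}$ which takes the value $1$ on the Euler field. By normality $\theta$ extends to $V\setminus T$. The conormal bundle of $\widehat Y$ in $A$ is trivial, so on $V\setminus T$ we have
$$0\to\sO^{\oplus c}\to\hat g^*\Omega_A\to\hat g^*\Omega_{\widehat Y}\to0.$$
By (\ref{depth}), $\theta$ lifts to a section $\theta_M+\sum a_j\,dy_j$ of $\hat g^*\Omega_A$. Here the $a_j$ are regular functions, $\theta_M$ is a section of the pullback of $\Omega_{\widehat M}$ in case (b), and $\theta_M=0$ in case (a). Let $\lambda$ be the value of $\theta_M$ on the Euler field. Then
$$\lambda+\sum w_ja_j\,(y_j\circ\hat g)=1.$$
All the functions in this identity extend to $V$, and the $y_j\circ\hat g$ vanish on $T$. So $\lambda=1$ on $T$. In case (a) we have $\lambda=0$, and $T$ is empty.

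In case (b), suppose $z\in T$, and shrink $V$ around $z$ so that $\lambda$ is invertible. Then $\theta_M/\lambda$ lifts $\nu\circ g$ to a morphism $V\setminus T\to\Theta$. By Lemma (\ref{orbit}) and normality, $\nu\circ g$ extends to a morphism $\gamma:V\to M$. The section $\sigma$ trivializes $\gamma^*\sO_M(1)$ in codimension one, hence everywhere. Choose $u\in H^0(\sO_M(1))$ not vanishing at $\gamma(z)$. Then $u\circ\hat g=\gamma^*u/\sigma$ does not vanish at $z$, contradicting $z\in T$. \qed

Next we apply the minimal model program to a ramification divisor. This device is familiar from the study of Fujita invariants of coverings; see \cite{Se17,BLRT22}.

\begin{proposition}\label{semiaffine}
Let $f:U\to Y$ be an affine \'etale morphism with $U$ irreducible. Then there is a projective surjective morphism $\phi:U\to W$, with connected fibers, onto a normal affine variety. In particular, $U$ is affine if it contains no complete curve.
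\end{proposition}

\proof Choose a projective manifold $X\supset U$ to which $f$ extends, such that $D=X\setminus U$ is a simple normal crossing divisor. The ramification divisor $R\sim K_X-f^*K_Y$ is supported in $D$. So $F=R+\frac12D$ is effective with support exactly $D$. For $m\gg0$ and general $S\in|-mK_Y|$, put $\Delta=\frac12D+\frac1mf^*S$. Then $(X,\Delta)$ is klt, $\Delta$ is big, and $K_X+\Delta\sim_\bQ F$.

By \cite[1.4.2, 3.9.2]{BCHM10}, a finite sequence of $(K_X+\Delta)$-negative divisorial contractions and flips leads to a $\bQ$-factorial projective variety $X'$ on which the transform $F'$ of $F$ is semiample. At each step, the contracted curves are negative on the transform of $F$, and so lie in its support. Inductively, every step is an isomorphism on $U$. Thus $U$ is an open subset of $U'=X'\setminus{\rm Supp}\,F'$.

A multiple of $F'$ is the pullback of an effective ample divisor under a morphism with connected fibers onto a normal projective variety, which is a point if $F'=0$. Hence $U'$ has a morphism $\phi$ of the required kind. It remains to show that $U=U'$.

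A prime divisor of $X'$ disjoint from $U$ is the transform of a component of $D$, so it lies in ${\rm Supp}\,F'$. Thus $U'\setminus U$ has codimension at least $2$. By Proposition (\ref{hartogs}), $f$ extends to $f':U'\to Y$. Cover $U'$ by affine open sets $V$, each mapped by $f'$ into an affine open set $Y_0\subset Y$. The inverse image of $Y_0$ in $U$ is affine by hypothesis. Its intersection with $V$, which is $V\cap U$, is then affine as well. Since $V\cap U$ and $V$ have the same regular functions, they coincide. \qed

\begin{proposition}\label{fibration}
Let $f:U\to Y$ be \'etale, and let $\phi:U\to W$ be a smooth projective morphism onto a smooth irreducible affine variety, with connected fibers of dimension at least $2$. Then $W$ is a point.
\end{proposition}

\proof The bundle $L=f^*H$ is ample on the fibers of $\phi$. By Kodaira vanishing and base change,
\begin{equation}\label{kodaira}
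H^0(U,L^{-m})=H^1(U,L^{-m})=0\qquad\mbox{for }m>0.
\end{equation}
Let $Y_k$ be the $k$-th infinitesimal neighborhood of $Y$ in $\sM$, and let $U_k\to Y_k$ be the unique \'etale extension of $f$. The kernel of $\sO_{U_k}\to\sO_{U_{k-1}}$ is $f^*S^kN^*$, a sum of negative powers of $L$. By (\ref{kodaira}),
$$H^0(\sO_{U_k})=H^0(\sO_U)=H^0(\sO_W)\qquad\mbox{for all }k.$$
So for each function $u$ on $W$, the function $u\circ\phi$ has a unique extension $\hat u$ to all the $U_k$. The differential $d\hat u$ is a section of $f^*(\Omega_\sM|_Y)$ lifting $d(u\circ\phi)$. It suffices to show that $d\hat u=0$. In case (a) this follows from Lemma (\ref{cotangent}) and (\ref{kodaira}).

In case (b), (\ref{vertical}) and (\ref{kodaira}) show that $d\hat u$ is a section of $f^*\nu^*\Omega_M$. Each $\xi\in\fg$ is a vector field on $\sM$, and lifts to derivations $\sO_{U_{k+1}}\to\sO_{U_k}$. Thus the Lie algebra $\fg$ acts on $H^0(\sO_W)$ by derivations, and
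$$(\xi u)(\phi(x))=\langle d\hat u(x),\,\xi(\nu f(x))\rangle\qquad\mbox{for }x\in U.$$
Fix $w\in W$, and let ${\mathfrak h}\subset\fg$ be the subalgebra of elements whose vector field on $W$ vanishes at $w$. By the formula, $\mathfrak h$ contains the isotropy algebra of every point of $\nu f(\phi^{-1}(w))$. This set has positive dimension. The isotropy algebras of distinct points of $M$ are distinct maximal proper subalgebras, so ${\mathfrak h}=\fg$. Since $\fg$ spans $T_M$, the formula now gives $d\hat u=0$ along $\phi^{-1}(w)$. \qed

{\noindent\bf Proof of Theorem (\ref{levi}).\ } Take $\phi:U\to W$ from Proposition (\ref{semiaffine}). Note that $-K_U=if^*H$.

If the general fiber has dimension at least $2$, apply Proposition (\ref{fibration}) over a small open subset of $W$. It shows that $W$ is a point. Then $f$ is finite and \'etale, hence an isomorphism, because Fano manifolds are simply connected. If the general fiber is a curve, adjunction gives case (3).

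Suppose finally that $\phi$ is birational. The ring ${\mathcal R}=\bigoplus_{m\ge0}H^0(U,mK_U)$ is finitely generated over $H^0(\sO_W)$ by \cite[1.2]{BCHM10}, and it has nonzero elements of positive degree. For such a homogeneous element $s$, let $U_s$ be the set where $s\ne0$. Since $K_U$ is negative on every complete curve, $s$ vanishes on all complete curves of $U$. The morphism $U_s\to Y$ is affine and \'etale, so $U_s$ is affine by Proposition (\ref{semiaffine}). Hence $U_s={\rm Spec}\,{\mathcal R}_{(s)}$, and the union of the $U_s$ is isomorphic to ${\rm Proj}\,\mathcal R$. This union is open in $U$ and proper over $W$, so it is all of $U$. Therefore $U$ contains no complete curve, and is affine. \qed

Combining this with Theorem (\ref{purity}) gives the following.

\begin{corollary}\label{etaleLocus}
If $i\ge3$, the \'etale locus of every covering of $Y$ of degree at least $2$ is affine.
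\end{corollary}

\section{The topology of coverings}\label{topologySection}

In this section $Y$ is as in (\ref{setup}) with $i\ge3$, and $f:X\to Y$ is a covering of degree $d\ge2$. Let $\pi:\tX\to Y$ be its Galois closure. The Galois group $\Gamma$ acts transitively on $I=\{1,\ldots,d\}$, and $X=(\tX\times I)/\Gamma$. Let $p_j:\tX\to X$ send $x$ to the class of $(x,j)$, and let $\Gamma_x$ be the stabilizer of $x$. Then $p_j(x)=p_k(x)$ exactly when $j$ and $k$ lie in one $\Gamma_x$-orbit. The length of this orbit is the local degree of $f$ at $p_j(x)$.

\begin{lemma}\label{subgroup}
For every proper subgroup $\Gamma_0\subset\Gamma$, the set $\{x\in\tX:\Gamma_x\subset\Gamma_0\}$ is open and affine. In particular, for every nonempty proper subset $S\subset I$, the set
$$U_S=\{x\in\tX:\ p_j(x)\ne p_k(x)\mbox{ for all }j\in S,\ k\notin S\}$$
is affine.
\end{lemma}

\proof The covering $\tX/\Gamma_0\to Y$ is \'etale at the image of $x$ if and only if $\Gamma_x\subset\Gamma_0$. So the first set is finite over the \'etale locus of this covering, which is affine by Corollary (\ref{etaleLocus}). For $U_S$, take $\Gamma_0$ to be the stabilizer of $S$. \qed

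\begin{theorem}\label{connected}
Let $Z\to Y$ be a nonconstant morphism from an irreducible projective variety. Then $X\times_YZ$ is connected.
\end{theorem}

\proof It is enough to show that $\tX\times_YZ$ is connected. Some connected component $Z_0$ maps onto $Z$, and every component is a $\Gamma$-translate of $Z_0$. Let $\Gamma_0$ be its stabilizer. If $(x,z)\in Z_0$, then $\Gamma_x$ fixes $(x,z)$, so $\Gamma_x\subset\Gamma_0$. The image of $Z_0$ in $\tX$ is complete of positive dimension, so it lies in no affine open set. By Lemma (\ref{subgroup}), $\Gamma_0=\Gamma$. \qed

By normalization and Stein factorization, the same holds for any surjective morphism from an irreducible projective variety to $Y$.

\begin{proposition}\label{strata}
Let $X(e)\subset X$ be the set of points of local degree $e$, and let $Y(k)\subset Y$ be the set of points with exactly $k$ preimages. These locally closed sets are affine for $e<d$ and for $k>1$ respectively.
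\end{proposition}

\proof For a nonempty proper subset $S\subset I$, let $\tX_S$ be the set of $x$ for which $S$ is a $\Gamma_x$-orbit. It is the closed subset of $U_S$ on which the $p_j$, $j\in S$, agree, so it is affine. The set $p_1^{-1}(X(e))$ is the disjoint union of the $\tX_S$ with $1\in S$ and $|S|=e$. The set $\pi^{-1}(Y(k))$ is the disjoint union of the affine sets $\tX_{S_1}\cap\cdots\cap\tX_{S_k}$, taken over the partitions of $I$ into $k$ blocks. Orbits can only merge under specialization, so in both cases each piece is closed in the union. Hence both unions are affine. By Chevalley's theorem, so are their finite images $X(e)$ and $Y(k)$. \qed

\begin{theorem}\label{GL}
For $\ell\le\min(d-1,n)$, the closed set $R_\ell\subset X$ of points of local degree greater than $\ell$ is nonempty and has dimension at least $n-\ell$. If $d\le n$, then $X$ has no nontrivial connected finite \'etale covering.
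\end{theorem}

\proof We use induction on $\ell$, starting from $R_0=X$. Let $Z$ be a component of $R_{\ell-1}$ of dimension at least $n-\ell+1\ge1$. The set $Z\setminus R_\ell$ is closed in $X(\ell)$, hence affine. Since $Z$ is complete, $Z\cap R_\ell$ is nonempty and has dimension at least $\dim Z-1$.

For the last statement we argue as in \cite{GL80}. If $d\le n$, there is an irreducible curve $C\subset R_{d-1}$. Let $X'\to X$ be a connected finite \'etale covering, and choose an irreducible curve $C'$, finite over $C$, on which it becomes trivial. Each point of $C$ is alone in its $f$-fiber, so $X'\times_YC'$ and $X'\times_XC'$ have the same underlying space. This space is connected by Theorem (\ref{connected}), applied to $X'\to Y$. Hence $X'=X$. \qed

For cohomology we use perverse sheaves with coefficients in a field $\Lambda$. The next lemma is the constructible version of a standard bound for affine stratifications; compare \cite{RV04}.

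\begin{lemma}\label{artin}
Let $Z=Z_0\supset Z_1\supset\cdots\supset Z_{m+1}=\emptyset$ be closed subsets of a variety $Z$, with every $Z_k\setminus Z_{k+1}$ affine. If $K\in{}^pD^{\ge0}(Z,\Lambda)$, then $H^j_c(Z,K)=0$ for $j<-m$.
\end{lemma}

\proof By Artin vanishing, $H^j_c(Z\setminus Z_1,K)=0$ for $j<0$. The inclusion $u:Z\setminus Z_1\to Z$ is an affine morphism, so $u_!u^*K\in{}^pD^{\ge0}$. See \cite[4.1]{BBD82} for both facts. It follows that $K|_{Z_1}\in{}^pD^{\ge-1}$. By induction on $m$, $H^j_c(Z_1,K)=0$ for $j<-m$. The long exact sequence of the pair finishes the proof. \qed

\begin{theorem}\label{barth}
If $X$ is a local complete intersection, for instance a manifold, then
$$f^*:H^j(Y,\bZ)\to H^j(X,\bZ)$$
is an isomorphism for $j\le n+1-d$.
\end{theorem}

\proof Let $\sG=(f_*\Lambda_X)/\Lambda_Y$. The complex $\Lambda_X[n]$ is perverse \cite[5.1.20]{Di04}, and so is $f_*\Lambda_X[n]$, as $f$ is finite. The perverse sheaf $\Lambda_Y[n]$ is simple, so the nonzero map $\Lambda_Y[n]\to f_*\Lambda_X[n]$ is a monomorphism of perverse sheaves. Its cone $\sG[n]$ is therefore perverse.

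The stalks of $\sG$ vanish on $Y(1)$. The complement of $Y(1)$ has a filtration by closed subsets with the $d-1$ affine strata $Y(d),\ldots,Y(2)$. Lemma (\ref{artin}), with $m=d-2$, gives
$$H^j(Y,\sG)=H^j_c(Y\setminus Y(1),\sG)=0\qquad\mbox{for }j\le n+1-d.$$
So the mapping cone of $f$ has no reduced cohomology in degrees $\le n+2-d$, for any field $\Lambda$. By the universal coefficient theorem the same holds over $\bZ$. \qed

In particular, ${\rm Pic}(X)\cong{\rm Pic}(Y)$ when $X$ is smooth and $d\le n-1$.

\section{Positivity of $\sE$ and of the ramification divisor}\label{positivitySection}

We keep the notation of \S\ref{topologySection}. The next theorem says precisely what we mean by ampleness modulo the branch locus $B$.

\begin{theorem}\label{ampleModB}
Let $Y$ be as in (\ref{setup}) with $i\ge3$, and let $f:X\to Y$ be a covering of degree $d\ge2$ with $X$ Cohen-Macaulay. There are finitely many sections
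$$t_\alpha\in H^0(Y,S^{m_\alpha}\sE\otimes H^{-1}),\qquad m_\alpha>0,$$
with no common zero on the part of $\bP(\sE)$ over $Y\setminus B$. In particular, $\sE|_C$ is ample for every irreducible curve $C\not\subset B$.
\end{theorem}

\proof Evaluation along $p_j$ is a linear form $\ell_j:\pi^*f_*\sO_X\to\sO_\tX$. The differences $\ell_j-\ell_k$ kill the constants, so they are sections of $\pi^*\sE$. For a nonempty proper subset $S\subset I$, put $b=|S|(d-|S|)$ and
$$P_S=\prod_{j\in S,\ k\notin S}(\ell_j-\ell_k)\in H^0(\tX,\pi^*S^b\sE).$$
This section vanishes at every point of $\tX\setminus U_S$, because one of its factors does. So for any $s\in H^0(U_S,\pi^*H^{-1})$ and $m\gg0$, the product $sP_S^m$ extends to all of $\tX$.

A point of $\bP(\sE)$ over $y\notin B$ is represented by a nonconstant function $a$ on the $d$ points of $f^{-1}(y)$. Fix $x\in\pi^{-1}(y)$, and let $S$ be a level set of $j\mapsto a(p_j(x))$. Then $P_S(x)$ does not vanish at $a$. The fiber $\pi^{-1}(y)$ is a free $\Gamma$-orbit contained in the affine variety $U_S$. So we can choose $s$ to be nonzero at $x$ and zero at the other points of this fiber. The sum of the $\Gamma$-translates of $sP_S^m$ descends to a section of $S^{bm}\sE\otimes H^{-1}$ which does not vanish at $a$. Finitely many such sections suffice.

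Let $m_0=\max m_\alpha$, and let $\zeta$ be the tautological class on $\bP(\sE)$. If $C\not\subset B$, then $m_0\zeta-H$ is nonnegative on every curve of $\bP(\sE|_C)$. Hence $\sE|_C$ is ample. \qed

When $X$ is smooth, the ramification divisor is positive on all curves, including those over $B$.

\begin{theorem}\label{ein}
Let $Y$ be as in (\ref{setup}) with $i\ge1$, and let $f:X\to Y$ be a covering of degree at least $2$ with $X$ smooth. Then the ramification divisor $R$ is nef. If $i\ge3$, then $R$ is ample.
\end{theorem}

\proof We have $R\sim K_X+iL$, with $L=f^*H$ ample. Suppose the assertion fails. By the cone theorem there is a $K_X$-negative extremal ray on which $R<0$, or else $i\ge3$ and there is one on which $R=0$. Let $C$ be a rational curve of least $L$-degree in this ray. In both cases
$$R\cdot C\le0\qquad\mbox{and}\qquad\delta:=-K_X\cdot C\ge2.$$
Let $\sK$ be an irreducible component, containing $C$, of the normalized space of rational curves on $X$ \cite[II.2]{Ko96}. It has dimension at least $\delta+n-3$. It is proper by the choice of $C$, so by bend and break only finitely many of its members pass through two distinct points. Let $\sU\to\sK$ be the universal $\bP^1$-bundle, let $S\subset X$ be the image of $\sU$, and put $a=n-\dim S$.

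If $a=0$, a general member is not contained in $R$. Then $R\cdot C=0$, so $i\ge3$, and this member lies in the \'etale locus. That contradicts Corollary (\ref{etaleLocus}). So $a\ge1$.

Let $\gamma:\bP^1\to X$ parametrize a general member. Let $\sT\subset\gamma^*f^*T_Y$ be the subbundle of rank $n-a$ which agrees generically with the tangent bundle of $f(S)$. The parametrizations of members of $\sK$ form a variety of dimension $\dim\sK+3$. Its tangent space at $\gamma$ injects into $H^0(\sT)$, and spans $\sT$ generically, by generic smoothness. Hence $H^1(\sT)=0$ and
$$\deg\sT=h^0(\sT)-(n-a)\ge\delta+a.$$
The annihilator $\sT^\perp\subset\gamma^*f^*\Omega_Y$ therefore satisfies
\begin{equation}\label{conormal}
\deg\sT^\perp=\deg\sT-iL\cdot C\ge a-R\cdot C>0.
\end{equation}

Choose a general point $x\in S$, and let $T$ be a desingularization of a component of the fiber of $\sU\to S$ over $x$. Then $\Sigma=\sU\times_\sK T$ is a $\bP^1$-bundle over $T$, whose general fiber is a general member of $\sK$. The map $h:\Sigma\to Y$ is generically finite onto its image, and it contracts a section $\Sigma_0$ to the smooth point $f(x)$ of $f(S)$. Moreover
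$$\dim\Sigma=\dim\sK+2-(n-a)\ge\delta+a-1\ge a+1.$$
Pull back the determinant of the conormal bundle of the smooth part of $f(S)$, and let $J$ be its saturation in $h^*\Omega^a_Y$. This is a line bundle, since $\Sigma$ is smooth. It is trivial on $\Sigma_0$, and has positive degree on the fibers by (\ref{conormal}). The bundle $h^*H$ has the same two properties. So $J$ is numerically a positive multiple of $h^*H$, and is nef and big. By Kawamata-Viehweg vanishing,
$$H^j(\Sigma,J^{-1}\otimes h^*H^{-m})=0\qquad\mbox{for }j\le a,\ m\ge0.$$
Write $Q={\mathcal V}/N^*$ as in Lemma (\ref{cotangent}). In the exact complex
$$0\to S^aN^*\to S^{a-1}N^*\otimes{\mathcal V}\to\cdots\to\wedge^a{\mathcal V}\to\wedge^aQ\to0,$$
each of the $a+1$ terms before $\wedge^aQ$ is a sum of bundles $H^{-m}$ with $m\ge0$. It follows that $H^0(\Sigma,J^{-1}\otimes h^*\wedge^aQ)=0$. This contradicts $J\subset h^*\Omega_Y^a\subset h^*\wedge^aQ$. \qed

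\section{Coverings over Fano manifolds of small index}\label{smallIndexSection}

\begin{remark}\label{sharp}
The hypothesis $i\ge3$ cannot be weakened. Let $Y\subset\bP^{n+1}$, $n\ge3$, be a smooth hypersurface of degree $n$ or $n+1$. It is covered by lines or by smooth conics, respectively, with trivial normal bundle; see \cite[V.4]{Ko96}. Let $\sU$ be the universal family over a component of the space of such curves. Then $\sU\to Y$ is \'etale. It is not birational, since otherwise some divisor would miss a general member, contradicting $b_2(Y)=1$. The normalization $X$ of $Y$ in the function field of $\sU$ contains $\sU$ as an open set. So its \'etale locus contains complete curves, and the members of the family have disconnected inverse images in $X$.

This is the mechanism of \cite[2.1]{PS04}. Coverings whose ramification divisor is not big are classified for Fano threefolds in \cite{BLRT22}, and for coindex three in \cite{JO24}.
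\end{remark}

In the example of \cite{PS04} the bundle $\sE$ is still spanned. In index one it need not be nef.

\begin{theorem}\label{notNef}
There is a Fano threefold $Y$ with $b_2=1$, a covering $f:X\to Y$ with $X$ smooth, and a line $\ell\subset Y$, such that $\sE|_\ell$ has a summand of negative degree.
\end{theorem}

\proof Identify $\bP^{12}$ with the nonzero polynomials in $z$ of degree $\le12$, up to scalars. Let $Y$ be the closure of the ${\rm PGL}_2$-orbit of the icosahedral form $z^{11}+11z^6-z$. By \cite{MU83}, $Y$ is a smooth Fano threefold with $b_2=1$. The open orbit is ${\rm PGL}_2/A_5$. Its complement is the divisor $D$ of forms with a root of multiplicity at least $11$, which consists of two orbits. Let $\pi:\tX\to Y$ be the normalization of $Y$ in the function field of ${\rm PGL}_2$. This is an equivariant Galois covering of degree $60$, \'etale outside $D$.

Let $\bC^*$ act by multiplying all roots by $t$. The line $\ell=\{z^{11}(z-s)\}\subset D$ is invariant, and its coordinate $s$ has weight $1$. Its fixed points are $q_0=z^{12}$ and $q_\infty=z^{11}$. We compute the weights of the fibers of $\pi_*\sO_\tX$ at these points.

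The curve $\tau\mapsto z^{11}+11\tau z^6-\tau^2z$ passes through $q_\infty$ with tangent $z^6$. The divisor $D$ is smooth there, with tangent space spanned by $z^{12}$ and $z^{10}$, so the curve is transversal to $D$. Over $\tau\ne0$, its inverse image in $\tX$ is a union of free $\bC^*$-orbits, each mapping by $\tau=t^5$. So $\pi$ has ramification index $5$ along $D$. The fiber of $\pi_*\sO_\tX$ at $q_\infty$ is a product of $12$ copies of $\bC[t]/(t^5)$, with $t$ of weight $1$. In this fiber the weight $4$ occurs $12$ times.

Translating the roots identifies the open set of monic polynomials of degree $12$ in $Y$ with $\bC\times S$, where $S$ consists of those of the form $z^{12}+a_2z^{10}+a_3z^9+\cdots$. The surface $S$ is smooth and affine with a positively graded coordinate ring. So this ring is a polynomial ring in two homogeneous generators. It has no element of weight $1$. On the curve $S\cap D=\{(z-11t)(z+t)^{11}\}$ we have $a_2=-66t^2$ and $a_3=-440t^3$. Hence $a_2,a_3$ are coordinates on $S$, and $S\cap D$ is a cuspidal cubic.

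Klein's icosahedral forms $k_{12},k_{20},k_{30}\in\bC[u,v]$ satisfy $k_{20}^3+k_{30}^2=1728\,k_{12}^5$. After scaling, $(k_{20},k_{30})$ defines a finite map $\bC^2\to S$, branched exactly along $S\cap D$ with index $5$. It is the quotient map of the reflection group $G_{16}$ of \cite{ST54}, which has order $600$ and center $\mu_{10}$. By Abhyankar's lemma, purity, and the simple connectivity of $\bC^2$, this map lifts to $\pi^{-1}(S)$. The latter is normal and irreducible, because $\bC\times\pi^{-1}(S)$ is open in $\tX$. So $\pi^{-1}(S)$ is the quotient of $\bC^2$ by the kernel of a surjection $G_{16}\to A_5$. This kernel has order $10$ and contains the center. Therefore
$$\pi^{-1}(S)=\bC^2/\mu_{10}.$$
The translates of $\bC\times S$ cover $Y$, so $\tX$ has quotient singularities and $\pi_*\sO_\tX$ is locally free. Its fiber at $q_0$ is the $\mu_{10}$-invariant part of $\bC[u,v]/(k_{20},k_{30})$, in which degree $10w$ has weight $w$. This Gorenstein algebra has socle degree $48$, so its parts of degrees $40$ and $8$ have the same dimension. Thus at $q_0$ all weights are at most $4$, and the weight $4$ occurs only $9$ times.

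Split $(\pi_*\sO_\tX)|_\ell$ equivariantly into line bundles. A summand with weights $w_0$ at $q_0$ and $w_\infty$ at $q_\infty$ has local generators related by $e_\infty=s^{w_\infty-w_0}e_0$, so its degree is $w_\infty-w_0$. By the two counts, at least three summands have $w_\infty=4>w_0$. These have positive degree.

Finally, $\tX$ is the coarse space of a smooth Deligne-Mumford stack with trivial generic stabilizer, and such a stack is a quotient stack. By \cite{KV04}, there is then a finite surjective morphism $X\to\tX$ from a connected projective manifold. Let $f:X\to Y$ be the composite. The trace makes $\pi_*\sO_\tX$ a direct summand of $f_*\sO_X=\sO_Y\oplus\sE^*$. So $\sE^*|_\ell$ has a summand of positive degree. \qed

The threefold in Theorem (\ref{notNef}) has index one, which leaves the following question.

\begin{problem}
Let $Y$ be as in (\ref{setup}) with $i\ge3$, and let $f:X\to Y$ be a covering with $X$ smooth. Is $\sE$ ample on the branch locus as well?
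\end{problem}

\end{document}
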